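\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eq}{\mathbf{e}_q}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}

\begin{document}

\title[Differences of modular square roots]
{Differences of modular square roots and bilinear forms in Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime. We give a short, self-contained proof of the two bounds
of Dunn, Kerr, Shparlinski and Zaharescu for bilinear forms in Weyl sums for
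square roots modulo $q$, with arbitrary weights and in the full range.

The geometry of numbers and the fourth moment estimate of the original
argument are replaced by a pointwise bound for differences of modular square
roots, which comes from the pigeonhole principle and one algebraic identity.
The later improvement of Kerr, Shkredov, Shparlinski and Zaharescu follows
with no further work.
\end{abstract}

\keywords{modular square roots, bilinear sums, Sali\'e sums, additive energy}
\subjclass[2020]{11L07, 11D79, 11B30}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and earlier work}
A Sali\'e sum to a prime modulus $q$ can be evaluated as a Weyl sum over
square roots modulo $q$. For this reason bilinear forms in such Weyl sums
occur in the work of Dunn and Zaharescu~\cite{DuZa} on moments of
half-integral weight $L$-functions. Dunn, Kerr, Shparlinski and
Zaharescu~\cite[Theorem~1.7]{DKSZ} proved two bounds for these forms, which
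save a power of $q$ when both variables have size $q^{1/2}$, and applied them
to the distribution of square roots of primes.

Their proof goes through the additive energy of modular square roots. The
first bound uses Minkowski's second theorem, a lattice point inequality of
Betke, Henk and Wills~\cite{BHW}, two dichotomies for congruences and a
fourth moment estimate, see~\cite[Lemmas~6.1--6.6]{DKSZ}. The second uses a
theorem of Chang, Cilleruelo, Garaev, Hern\'andez, Shparlinski and
Zumalac\'arregui~\cite[Theorem~5]{CCGHSZ}. Kerr, Shkredov, Shparlinski and
Zaharescu~\cite[Theorem~1.1]{KSSZ} later sharpened the unweighted energy
bound by a finer analysis of successive minima, and Baier~\cite{Bai} has
carried their method over to restricted energies and arbitrary moduli.

Here we prove both bounds of~\cite[Theorem~1.7]{DKSZ} without successive
minima and without quoting any of these results. The only arithmetic facts we
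take from the literature are Dirichlet's approximation theorem and the
divisor bound.

\subsection{Bilinear forms}
We write $n\sim N$ for $N\le n<2N$, and $\eq(x)=\exp(2\pi i x/q)$. Let
$a,h\in\Fq^\times$, and let $\balpha=(\alpha_m)_{m\sim M}$ and
$\bbeta=(\beta_n)_{n\sim N}$ be complex weights, whose $\ell^\sigma$-norms
are denoted by $\|\cdot\|_\sigma$. Put
$$
W=W_{a,q}(\balpha,\bbeta;h,M,N):=\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n
\sum_{\substack{x\in\Fq\\ x^2=amn}}\eq(hx).
$$
The following is~\cite[Theorem~1.7]{DKSZ}.

\begin{theorem}\label{thm:W}
Let $q$ be prime and let $1\le M,N\le q/2$ be integers. Then
\begin{align*}
|W|\le \|\balpha\|_2\|\bbeta\|_\infty^{1/3}\|\bbeta\|_1^{2/3}
&q^{1/8+o(1)}M^{7/24}N^{1/8}\\
&\times\left(\frac{M^{7/48}}{q^{1/16}}+1\right)
\left(\frac{N^{7/48}}{q^{1/16}}+1\right)
\end{align*}
and
\begin{align*}
|W|\le \|\balpha\|_2\|\bbeta\|_\infty^{1/4}\|\bbeta\|_1^{3/4}
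&q^{1/8+o(1)}M^{5/16}N^{1/16}\\
&\times\left(\frac{M^{3/16}}{q^{1/8}}+1\right)
\left(\frac{N^{3/16}}{q^{1/8}}+1\right).
\end{align*}
\end{theorem}

\subsection{Differences of square roots}
We identify $\Fq$ with the set $\{0,\ldots,q-1\}$. For $j\in\Fq^\times$ and
an integer $1\le N\le q/2$, let
\begin{align*}
\cA_j(N)&:=\{u\in\Fq:~ju^2\sim N\},\\
r(\lambda)&:=\#\{(u,v)\in\cA_j(N)^2:~u-v=\lambda\},
\end{align*}
where $ju^2$ is computed in $\Fq$. We deduce Theorem~\ref{thm:W} from two
pointwise bounds.

\begin{theorem}\label{thm:r}
Let $j,\lambda\in\Fq^\times$ and $1\le N\le q/2$.
\begin{itemize}
\item[(i)] If $12N^2\le q$ and $j\lambda^2\notin\{1,\ldots,8N\}$, then
$$
r(\lambda)\le\left(N^{3/2}q^{-1/2}+1\right)q^{o(1)}.
$$
\item[(ii)] In all cases,
$$
r(\lambda)\le\left(N^2q^{-1}+N^{1/2}\right)q^{o(1)}.
$$
\end{itemize}
\end{theorem}

Part~(i) appears to be new, and it is the source of the simplification.
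Part~(ii) is known: in~\cite{DKSZ} it is derived
from~\cite[Theorem~5]{CCGHSZ}. We include a direct proof.

\begin{remark}
Some values of $\lambda$ have to be excluded in~(i). For $j=1$ and large
$N$, consecutive integers between $\sqrt N$ and $\sqrt{2N}$ give
$r(1)\gg N^{1/2}$.
\end{remark}

The same argument recovers the sharper bound~\cite[Corollary~2.1]{KSSZ} for
bounded weights.

\begin{corollary}\label{cor:W}
If also $\|\balpha\|_\infty,\|\bbeta\|_\infty\le1$ in Theorem~\ref{thm:W},
then
$$
|W|\le q^{1/8+o(1)}(MN)^{3/4}
\left(\frac{M^{3/16}}{q^{1/16}}+1\right)
\left(\frac{N^{3/16}}{q^{1/16}}+1\right).
$$
\end{corollary}

\section{High level outline of the argument}

We keep two steps of~\cite{DKSZ}: the passage from $W$ to additive energy by
the Cauchy--Schwarz and H\"older inequalities, and the observation that
$r(\lambda)$ is at most the number of points in a small box on the parabola
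$$
(d+t)^2\equiv4tm\pmod q,\qquad t=j\lambda^2.
$$
In~\cite{DKSZ,KSSZ} these points are compared with each other so that the
constant term $t^2$ drops out. What remains is a lattice, whose shape has to
be controlled on average over $\lambda$.

We make use of the constant term instead. Writing $t$ as a ratio of two
small integers lifts the congruence to $O(N^{3/2}q^{-1/2}+1)$ equations
$$
z^2-Am=D,\qquad q\mid D.
$$
Lifts of this kind were used for modular hyperbolas by Heath-Brown~\cite{HB}
and by Cilleruelo and Garaev~\cite{CG}. An integer parabola, unlike a
hyperbola, can have about $N^{1/2}$ points with $m\sim N$. Our main
observation, Lemma~\ref{lem:parabola}, is that it has very few when $D$ is a
\emph{non-zero} multiple of $q\ge 12N^2$. Since $D=0$ forces $1\le t\le8N$,
this gives Theorem~\ref{thm:r}~(i).

Only $O(N)$ values of $\lambda$ are left out. They are so few that
Theorem~\ref{thm:r}~(ii), which is needed anyway for the second bound on
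$W$, takes care of them.

\section{Preliminaries}

\subsection{Notation and standard facts}
Constants implied by $O$, $\ll$ and $\gg$ are absolute. Each $o(1)$ tends to
zero as $q\to\infty$, uniformly in all other parameters, so we may assume
that $q$ is odd. The distance from a real $\xi$ to the nearest integer is
$\|\xi\|$, and inverses of non-zero residues are taken in $\Fq$.

By Dirichlet's theorem, for real $\xi$ and $X\ge1$ there is an integer
$1\le b\le X$ with $\|b\xi\|\le1/X$. The number $\tau(k)$ of positive
divisors of $k$ satisfies
\begin{equation}\label{eq:tau}
\tau(k)\le q^{o(1)},\qquad 1\le |k|\le4q,
\end{equation}
see~\cite[Equation~(1.81)]{IwKow}.

\subsection{Reduction to a parabola}\label{sec:red}
Fix $j,\lambda\in\Fq^\times$ and put $t=j\lambda^2\in\Fq^\times$. To a pair
$(u,v)$ counted by $r(\lambda)$ we attach the integers $m,n\sim N$ with
$m\equiv ju^2$ and $n\equiv jv^2\pmod q$, and we put $d=m-n$. Then $|d|<N$
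and
$$
d+t\equiv j\lambda(u+v)+j\lambda(u-v)\equiv2j\lambda u\pmod q.
$$
Hence $d$ determines the pair $(u,v)$, and
\begin{equation}\label{eq:parabola}
(d+t)^2\equiv4tm\pmod q.
\end{equation}

\section{Counting differences of square roots: Proof of
Theorem~\ref{thm:r}}

\subsection{Integer points on a parabola}
The splitting of $A$ with which the next proof begins is standard, and is
also used in~\cite[Section~3.3]{KSSZ}. The new step is the use of the
identity~\eqref{eq:key}.

\begin{lemma}\label{lem:parabola}
Let $12N^2\le q$, and let $A,D$ be integers with $q\nmid A$, $q\mid D$ and
$D\ne0$. Then the equation
$$
z^2-Am=D
$$
has at most $2\tau(A)$ integer solutions $(z,m)$ with $m\sim N$.
\end{lemma}

\begin{proof}
Otherwise more than $\tau(A)$ solutions have $z\ge0$. Fix one of them,
$(z_0,m_0)$. Every solution satisfies $A\mid(z-z_0)(z+z_0)$, so with
$g=\gcd(A,z-z_0)$ we have
$$
g\mid z-z_0\qquad\text{and}\qquad (A/g)\mid z+z_0.
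$$
Two solutions $(z_1,m_1)$ and $(z_2,m_2)$ with $z_1>z_2\ge0$ share the same
$g$. Both $g$ and $A/g$ then divide $z_1-z_2$, so $w=(z_1-z_2)^2/A$ is an
integer, and
$$
0<|w|\le\frac{z_1^2-z_2^2}{|A|}=|m_1-m_2|<N.
$$
Now $A(m_1-m_2+w)=2z_1(z_1-z_2)$. The square of the right side is
$4(Am_1+D)Aw$, and therefore
\begin{equation}\label{eq:key}
A\left((m_1-m_2+w)^2-4m_1w\right)=4wD.
\end{equation}
Thus $(m_1-m_2+w)^2-4m_1w$ is a non-zero multiple of $q$. This is
impossible, as its absolute value is less than $4N^2+8N^2\le q$.
\end{proof}

\subsection{Lifting the congruence: Proof of part~(i)}
Dirichlet's theorem with $\xi=t/q$ and $X=(q/N)^{1/2}$ gives integers $b,c$
with
$$
bt\equiv c\pmod q,\qquad 1\le b\le(q/N)^{1/2},\qquad |c|\le(qN)^{1/2}.
$$
Neither is divisible by $q$, and after removing a common factor we may
assume that $\gcd(b,c)=1$.

For a pair counted by $r(\lambda)$, in the notation of
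Section~\ref{sec:red}, put $z=bd+c$ and $D=z^2-4bcm$.
Multiplying~\eqref{eq:parabola} by $b^2$ shows that $q\mid D$. Expanding, we
find
$$
D=c^2+by,\qquad\text{where}\quad y=bd^2-2c(m+n).
$$
So $y$ lies in a fixed residue class modulo $q$, while
$$
|y|\le bN^2+8|c|N\le9q^{1/2}N^{3/2}.
$$
Consequently $D$ takes $O(N^{3/2}q^{-1/2}+1)$ values.

None of these values is zero. Indeed, $D=0$ gives $b\mid c^2$, so that $b=1$
and $c^2+d^2=2c(m+n)$. Then $0<c\le2(m+n)<8N$ and $t\equiv c\pmod q$,
contrary to the hypothesis.

Since $z$ determines the pair, Lemma~\ref{lem:parabola} with $A=4bc$ shows
that each value of $D$ arises from at most $2\tau(4bc)$ pairs. As
$|bc|\le q$, the result follows from~\eqref{eq:tau}.

\subsection{Weyl differencing: Proof of part~(ii)}
This is the quadratic case of the argument for~\cite[Theorem~5]{CCGHSZ},
with a Fej\'er kernel in place of the Erd\H{o}s--Tur\'an inequality. Put
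$$
F(d)=(4t)^{-1}(d+t)^2,\qquad S_k=\sum_{|d|<N}\eq(kF(d)),\qquad
L=\left\lceil\frac{q}{12N}\right\rceil.
$$
If $d$ comes from a pair counted by $r(\lambda)$, then
$F(d)\equiv m\pmod q$ by~\eqref{eq:parabola}. For integers $0\le k<L$ we
have $0\le km/q<1/6$, so $\eq(kF(d))$ has real part at least $1/2$. Hence
\begin{equation}\label{eq:Fejer}
\frac{L^2}{4}\,r(\lambda)\le
\sum_{|d|<N}\biggl|\sum_{0\le k<L}\eq(kF(d))\biggr|^2
\le2NL+2L\sum_{0<k<L}|S_k|.
\end{equation}
The difference $F(d+\ell)-F(d)$ is linear in $d$ with slope $(2t)^{-1}\ell$.
Squaring out and summing geometric progressions, we get for $0<k<L$ that
$$
|S_k|^2\le2N+\sum_{0<\ell<2N}\left\|\frac{(2t)^{-1}k\ell}{q}\right\|^{-1}.
$$
Here $0<k\ell<q$, so by~\eqref{eq:tau} the residue $(2t)^{-1}k\ell$ is
non-zero and takes each value for at most $q^{o(1)}$ pairs $(k,\ell)$. Thus
$$
\sum_{0<k<L}|S_k|^2\le q+q^{o(1)}\sum_{x=1}^{q-1}\|x/q\|^{-1}\le q^{1+o(1)}.
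$$
By~\eqref{eq:Fejer} and the Cauchy--Schwarz inequality,
$$
r(\lambda)\ll N/L+(q/L)^{1/2}q^{o(1)}\ll N^2/q+N^{1/2}q^{o(1)}.
$$

\section{Bounds of bilinear forms: Proofs of Theorem~\ref{thm:W} and
Corollary~\ref{cor:W}}

\subsection{Additive energy}
For $f:\Fq\to\mathbb C$ let
$$
Q_f(\lambda):=\sum_{u-v=\lambda}f(u)\overline{f(v)}
\qquad\text{and}\qquad
E(f):=\sum_{\lambda\in\Fq}|Q_f(\lambda)|^2.
$$

\begin{lemma}\label{lem:E}
Let $f$ be supported on $\cA_j(N)$, with $\|f\|_\infty\le1$ and
$\|f\|_1=B$. Then
\begin{align}
E(f)&\le B^{4/3}N\left(N^{7/6}q^{-1/2}+1\right)q^{o(1)},\label{eq:E1}\\
E(f)&\le B^{2}N^{1/2}\left(N^{3/2}q^{-1}+1\right)q^{o(1)}.\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
The term $\lambda=0$ contributes at most $B^2$ to $E(f)$. Since
$|Q_f(\lambda)|\le r(\lambda)$ and $\sum_\lambda|Q_f(\lambda)|\le B^2$, a
set $\Lambda$ on which $r(\lambda)\le R$ contributes at most
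$\min\{B^2R,\ R^2\,\#\Lambda\}$. So~\eqref{eq:E2} follows from
Theorem~\ref{thm:r}~(ii).

Next we claim that
\begin{equation}\label{eq:E0}
E(f)\le\left(B^2\bigl(N^{3/2}q^{-1/2}+1\bigr)
+\min\{B^2N^{1/2},N^2\}\right)q^{o(1)}.
\end{equation}
If $12N^2>q$, then $N^2/q+N^{1/2}\ll N^{3/2}q^{-1/2}$ and the claim follows
from~\eqref{eq:E2}. Suppose that $12N^2\le q$. At most $16N$ values of
$\lambda$ have $j\lambda^2\in\{1,\ldots,8N\}$. They satisfy
$r(\lambda)\le N^{1/2}q^{o(1)}$ by Theorem~\ref{thm:r}~(ii), which gives the
second term in~\eqref{eq:E0}. Theorem~\ref{thm:r}~(i) applies to all other
$\lambda\ne0$ and gives the first term.

Finally, \eqref{eq:E0} implies~\eqref{eq:E1}, because $B\le2N$ and
\[
\min\{B^2N^{1/2},N^2\}\le(B^2N^{1/2})^{2/3}(N^2)^{1/3}=B^{4/3}N.\qedhere
\]
\end{proof}

\subsection{Concluding the proofs}
We now argue as in~\cite[Section~6.3]{DKSZ}. Fix a quadratic non-residue
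$\nu$. Each $n\sim N$ has the form $jv^2$ for exactly one $j\in\{1,\nu\}$.
For this $j$, the product $amn$ is a square precisely when $m=(aj)^{-1}u^2$
for some $u$. In that case the four choices of $(u,v)$ give each square root
$uv$ of $amn$ twice. Hence $W=(W_1+W_\nu)/2$, where
$$
W_j=\sum_{u\in\cU}\alpha_{(aj)^{-1}u^2}\sum_{v\in\Fq}f(v)\,\eq(huv).
$$
Here $\cU=\cA_{(aj)^{-1}}(M)$, and $f(v)=\beta_{jv^2}$ on $\cA_j(N)$ and
$f(v)=0$ elsewhere. Note that $\#\cU\le2M$ and $\|f\|_1\le2\|\bbeta\|_1$.

Put $T(\lambda)=\sum_{u\in\cU}\eq(hu\lambda)$. The Cauchy--Schwarz
inequality in $u$ gives
$$
|W_j|^2\le2\|\balpha\|_2^2\sum_{\lambda\in\Fq}|Q_f(\lambda)T(\lambda)|.
$$
By orthogonality $\sum_\lambda|T(\lambda)|^4=qE(\mathbf 1_{\cU})$, where
$\mathbf 1_{\cU}$ is the indicator function of $\cU$. So H\"older's
inequality yields
\begin{equation}\label{eq:WE}
\begin{split}
|W_j|^8&\ll\|\balpha\|_2^8\Bigl(\sum_\lambda|Q_f(\lambda)|\Bigr)^2
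\sum_\lambda|Q_f(\lambda)|^2\sum_\lambda|T(\lambda)|^4\\
&\ll q\,\|\balpha\|_2^8\,\|\bbeta\|_1^4\,E(f)\,E(\mathbf 1_{\cU}).
\end{split}
\end{equation}

Both bounds of Theorem~\ref{thm:W} are homogeneous in $\bbeta$, so we may
take $\|\bbeta\|_\infty=1$. Applying~\eqref{eq:E1} to the two energies
in~\eqref{eq:WE}, we obtain
$$
|W|^8\le q^{1+o(1)}\|\balpha\|_2^8\|\bbeta\|_1^{16/3}M^{7/3}N
\left(\frac{M^{7/6}}{q^{1/2}}+1\right)\left(\frac{N^{7/6}}{q^{1/2}}+1\right).
$$
Applying~\eqref{eq:E2} instead, we obtain
$$
|W|^8\le q^{1+o(1)}\|\balpha\|_2^8\|\bbeta\|_1^{6}M^{5/2}N^{1/2}
\left(\frac{M^{3/2}}{q}+1\right)\left(\frac{N^{3/2}}{q}+1\right).
$$
Taking eighth roots proves Theorem~\ref{thm:W}.

For Corollary~\ref{cor:W}, observe that~\eqref{eq:E0} with $B\le2N$ gives
$$
E(f)\le N^2\left(N^{3/2}q^{-1/2}+1\right)q^{o(1)},
$$
which is a dyadic form of~\cite[Theorem~1.1]{KSSZ}. It remains to insert
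this bound and its analogue for $\mathbf 1_{\cU}$ in~\eqref{eq:WE}, together
with $\|\balpha\|_2^2\le M$ and $\|\bbeta\|_1\le N$.

\end{document}
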